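# The exact convergence radius of the large-N HCIZ expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinn-Justin showed that the large-$N$ HCIZ free energy, as a formal series, is a dispersionless Toda tau function. We determine where this series and all its higher-genus corrections converge. For spectra in the unit disc the optimal radius in the coupling is $1/4$. For Hermitian matrices the planar series equals the true limit on all of $(-1/4,1/4)$. For arbitrary moment sequences bounded by one, the optimal radius is the root $0.034663\ldots$ of $(z+2)^3=243z$, which disproves a conjecture of Goulden, Guay-Paquet and Novak. We also prove the full $1/N$ expansion on explicit complex domains.

## 1. Known and new results

For $N\times N$ matrices with spectral measures $\mu_A,\mu_B$, let
$$I_N(z;A,B)=\int_{U(N)}e^{zN\operatorname{Tr}(AUBU^{-1})}\,dU .$$
This depends only on $z$ and the eigenvalues. For measures $\mu,\nu$ of mass one with moments $\theta_k=\int a^kd\mu$ and $\tilde\theta_k=\int b^kd\nu$, put
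$$F_g(z;\mu,\nu)=\sum_{d\ge1}\frac{z^d}{d!}\sum_{\alpha,\gamma\vdash d}(-1)^{\ell(\alpha)+\ell(\gamma)}\vec H_g(\alpha,\gamma)\prod_i\theta_{\alpha_i}\prod_j\tilde\theta_{\gamma_j}.\tag{1}$$
The monotone double Hurwitz number $\vec H_g(\alpha,\gamma)$ counts transitive tuples $(\sigma,\tau_1,\dots,\tau_r)$ in $S_d$ with $r=2g-2+\ell(\alpha)+\ell(\gamma)$. Here $\sigma$ has cycle type $\alpha$, the product $\sigma\tau_1\cdots\tau_r$ has type $\gamma$, and $\tau_i=(s_i\,t_i)$ with $s_i<t_i$ and $t_1\le\dots\le t_r$. Appending $(1\,d)$ twice shows that
$$\vec H_{g+1}(\alpha,\gamma)\ge \vec H_g(\alpha,\gamma)\qquad(d\ge2).\tag{2}$$
By [GGN1], the series $\sum_g\vec H_g(\alpha,\gamma)\hbar^{2g}$ converges for $|\hbar|\le1/d$, and
$$[z^d]\log I_N=\sum_{g\ge0}N^{2-2g}[z^d]F_g(z;\mu_A,\mu_B)\qquad(d\le N).\tag{3}$$

The series $F_0$ is the one studied by Zinn-Justin [ZJ]. He derived its Toda and string equations at the formal level. He also found the singularity $z=2/27$ when only $\theta_1=\tilde\theta_1=1$ are nonzero. The best convergence results I know of are the following.

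- Collins, Guionnet and Maurel-Segala [CGM] proved $N^{-2}\log I_N\to F_0$ for Hermitian matrices and sufficiently small real $z$. Guionnet and Novak [GN] extended this to all orders.
- Goulden, Guay-Paquet and Novak [GGN2] proved that the majorant
$$\vec F_g(z)=\sum_d\frac{z^d}{d!}\sum_{\alpha,\gamma\vdash d}\vec H_g(\alpha,\gamma)$$
has radius of convergence in $[1/54,2/27]$. They conjectured that it equals $2/27$.
- Novak [N] proved that there is an unspecified $\varepsilon\in(0,2/27)$ such that, for complex $|z|\le\varepsilon$ and spectra in the unit disc, $I_N\neq0$ and the full $1/N$ expansion holds.

Write $\mathbb D_r=\{|a|<r\}$ and $\mathbb D=\mathbb D_1$. Let $\mathcal P$ be the set of probability measures on $\overline{\mathbb D}$.

**Theorem 1.** For every $g\ge0$ and $R<1/4$, the series $F_g(z;\mu,\nu)$ converges uniformly for $|z|\le R$ and $\mu,\nu\in\mathcal P$. For every $g\ge0$ and $R>1/4$, there is a probability measure $\mu$ on $\{-1,1\}$ for which $F_g(z;\mu,\mu)$ has radius of convergence less than $R$.

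**Theorem 2.** For every $g\ge0$, the radius of convergence of $\vec F_g$ is the unique root $z_*=0.034663\ldots$ of $(z+2)^3=243z$ in $(0,1)$. In particular, the conjecture of [GGN2] is false in every genus.

**Theorem 3.** Let $A_N,B_N$ be Hermitian of norm at most one, with spectral measures tending to $\mu,\nu$. For all real $z$ with $|z|<1/4$,
$$\lim_{N\to\infty}N^{-2}\log I_N(z;A_N,B_N)=F_0(z;\mu,\nu).$$
By Theorem 1, the constant $1/4$ is optimal.

**Theorem 4.** Suppose that either

(a) $A,B$ have spectral radius at most one, and $\mathcal U=\mathbb D_{1/16}$; or

(b) $A,B$ are Hermitian of norm at most one, and
$$\mathcal U=\bigcup_{h>0}\Big\{z:(\operatorname{Re}z)^2\sinh^2h+(\operatorname{Im}z)^2\cosh^2h<\tfrac1{16}\tanh^2\tfrac h2\Big\}.$$

Then $I_N\ne0$ on $\mathcal U$ for every $N$. For every $k$,
$$\log I_N=\sum_{g\le k}N^{2-2g}F_g(z;\mu_A,\mu_B)+O(N^{-2k}),$$
uniformly in $A,B$ and locally uniformly in $z\in\mathcal U$.

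The domain in (b) contains $(-1/8,1/8)$ and the disc of radius $3/40>2/27$. I do not determine the optimal domain in Theorem 4.

**Sources of ideas.** The link between dispersionless Toda and conformal maps is from [WZ]. Lemma 3 is a standard device of Whitham theory [K]. When $z>0$ and $\nu$ is the mirror image of $\mu$, the curve of §3 describes a quadrature domain, and $1/4$ matches Sakai's threshold for Hele-Shaw flow [S]. Section 6 uses the complex Burgers equation of [M] and convex duality as in [G]. Section 7 is motivated by the Bakry–Émery criterion and complex Langevin dynamics.

## 2. Reduction to Liouville's equation

### The formal equations

Let $\mu,\nu$ be linear functionals on polynomials with $\mu(1)=\nu(1)=m\ne0$. Write $p_k=\mu(a^k)$ and $\tilde p_k=\nu(b^k)$, and define
$$\mathcal F=\sum_g\hbar^{2g}m^{2-2g}F_g\Big(\frac zm;\frac\mu m,\frac\nu m\Big),$$
$$\mathcal K(a,b)=\frac1z\sum_{j,k\ge1}jk\,a^{j-1}b^{k-1}\frac{\partial^2\mathcal F}{\partial p_j\partial\tilde p_k}=\sum_g\hbar^{2g}K_g .$$
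At $z=0$ we have $\mathcal K=1/m$. For $m=1$, homogeneity gives
$$(z\partial_z)^2F_g=z\iint ab\,K_g\,d\mu\,d\nu.\tag{4}$$
Let $\nabla$ denote differentiation in $(\mu,\nu)$ in the direction $(\delta_a,\delta_b)$.

**Lemma 1.** As formal series in $z$ and $\hbar$,
$$\partial_a\partial_b\log\mathcal K=2z\cosh(\hbar\nabla)\mathcal K,\qquad \int\mathcal K\,d\mu(a)=\int\mathcal K\,d\nu(b)=1.\tag{5}$$

*Proof.* Put $t=z/\hbar$. The HCIZ formula reads
$$Z_n=\int_{U(n)}e^{t\operatorname{Tr}(AUBU^{-1})}dU=\prod_{k<n}\frac{k!}{t^k}\cdot\frac{\det(e^{ta_ib_j})}{\Delta(a)\Delta(b)}.$$
Take $\mu=\hbar\sum\delta_{a_i}$ and $\nu=\hbar\sum\delta_{b_j}$. By (3), up to order $z^n$ we have $\log Z_n=\hbar^{-2}\mathcal F$ and $\partial_{a_i}\partial_{b_j}\log Z_n=z\mathcal K(a_i,b_j)$.

Differentiating $\sum_i\partial_{a_i}\log Z_n=t\operatorname{Tr}B$ in $b_j$ gives the first marginal condition. The second is symmetric. The confluent Desnanot–Jacobi identity gives the Toda equation
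$$Z_{n+1}Z_{n-1}=\frac nt Z_n^2\,\partial_{a_1}\partial_{b_1}\log Z_n,$$
where $Z_{n\pm1}$ has one more, or one fewer, copy of $a=a_1$ and $b=b_1$. Thus
$$\log(m\mathcal K)=\hbar^{-2}(e^{\hbar\nabla}-2+e^{-\hbar\nabla})\mathcal F .$$

Fix $m,a,b$ and an order in $z$. Only finitely many moments occur, and any values of them are realized with $\hbar=m/n$ for all large $n$. Both sides of each identity are holomorphic near $\hbar=0$, so the identities hold in general. Applying $\partial_a\partial_b$ to the last one gives (5). ∎

### The analytic problem

Let $\mu,\nu$ be complex measures of mass one on $\overline{\mathbb D}$. A *solution* at $(z,\mu,\nu)$ is a zero-free holomorphic function $K$ near $\overline{\mathbb D}^2$ with
$$\partial_a\partial_b\log K=2zK,\qquad\int K\,d\mu(a)=\int K\,d\nu(b)=1.\tag{6}$$
It is *nondegenerate* if $h=0$ is the only holomorphic function near $\overline{\mathbb D}^2$ with
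$$\partial_a\partial_bh=2zKh,\qquad\int Kh\,d\mu(a)=\int Kh\,d\nu(b)=0.\tag{7}$$
At $z=0$ the only solution is $K=1$, and it is nondegenerate.

For $r>1$, let $\mathcal A_r$ be the algebra of functions holomorphic on $\mathbb D_r^2$ and continuous on its closure, with the sup norm. Let $X_r$ be the Banach space of triples $(z,\mu,\nu)$, where $\mu,\nu$ are bounded functionals of equal mass $m$ on the disc algebra of $\mathbb D_r$. Weak convergence in $\mathcal P$ implies norm convergence of these functionals.

Define
$$P_\mu f=\frac1m\int f\,d\mu(a),\qquad P_\nu f=\frac1m\int f\,d\nu(b),\qquad Jf=\int_0^a\!\!\int_0^bf,$$
and $Q=(1-P_\mu)(1-P_\nu)$. The kernel of the projection $Q$ consists of the sums $f_1(a)+f_2(b)$. Its range consists of the functions with both marginals zero. Hence (6) is equivalent to
$$\Psi(K):=Q(\log K-2zJK)+(1-Q)(mK-1)=0 .$$

At a solution, $\Psi'(K)$ is Fredholm of index zero on $\mathcal A_r$. To see this, let $M$ be multiplication by $mK-1$. Then
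$$\Psi'(K)(Kh)=h-2zQJ(Kh)+(1-Q)Mh .$$
The operator $J$ is compact, and $P_\mu MP_\mu=P_\nu MP_\nu=0$. The operators $P_\mu MP_\nu$ and $P_\nu MP_\mu$ are compact, because they have finite rank when the multiplier is a polynomial. So the displayed operator is a compact perturbation of $1+(1-Q)MQ$, which is invertible.

Invertibility on $\mathcal A_r$ gives dense range, and hence invertibility, on $\mathcal A_{r'}$ for $1<r'<r$. Thus nondegeneracy is equivalent to invertibility of $\Psi'(K)$ on any one $\mathcal A_r$ containing $K$ and $1/K$.

**Lemma 2.** Let $C$ be a set of triples $(z,\mu,\nu)$, with $\mu,\nu$ measures of mass one on $\overline{\mathbb D}$. Assume $C$ is compact in each $X_r$ and stable under $z\mapsto sz$ for $0\le s\le1$. Suppose there is a continuous family $C\to\mathcal A_{r_0}$ of nondegenerate solutions, with $r_0>1$. Then each $F_g$ is the Taylor series at $z=0$ of a function holomorphic near $C$.

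*Proof.* Shrink $r_0$ so that the solutions have no zeros in $\overline{\mathbb D}_{r_0}^2$. For every $r\in(1,r_0)$ we construct $K_g$ as a holomorphic map from a neighbourhood of $C$ in $X_r$ to $\mathcal A_r$. For $g=0$, use the implicit function theorem and compactness.

For $g\ge1$, the coefficient of $\hbar^{2g}$ in (5), rewritten with $Q$ and $J$ as above, is
$$\Psi'(K_0)K_g=S_g .$$
Here $S_g$ is built by products, $Q$ and $J$ from $z$, $1/K_0$ and the functions $\nabla^{2j}K_{g'}$ with $g'<g$. Use the induction hypothesis at some $r'\in(r,r_0)$. Since $(a,b)\mapsto(\delta_a,\delta_b)$ is holomorphic from $\mathbb D_{r'}^2$ to $X_{r'}$, the source $S_g$ is holomorphic with values in $\mathcal A_r$. Set $K_g=\Psi'(K_0)^{-1}S_g$.

At $z=0$ we have $\Psi'(K_0)=m\cdot\mathrm{id}$. The equations therefore determine all Taylor coefficients in $z$ recursively, and by Lemma 1 these are the formal ones. Finally, integrate (4) radially. ∎

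## 3. The spectral curve

Let $K$ be a solution with $z\neq0$, and put
$$w(a)=\int_0^a\frac{K(s,0)}{K(0,0)}\,ds,\qquad \frac1{v(b)}=z\int_0^bK(0,s)\,ds.\tag{8}$$
Then Liouville's formula holds:
$$zK(a,b)=-\frac{w'(a)v'(b)}{(w(a)-v(b))^2}=\frac{w'\cdot(1/v)'}{(1-w/v)^2}.\tag{9}$$
Indeed, both sides solve $\partial_a\partial_b\log f=2f$ and agree on the two axes, which determines their Taylor series. The last numerator has no zeros and $K$ is finite, so $w$ and $v$ have disjoint images.

Formula (9) is unchanged if one Möbius map is applied to both $w$ and $v$. We regard them as maps to a sphere with coordinate $W$, and define
$$x(W)=c_1+\frac1z\int\frac{v'(b)\,d\nu(b)}{W-v(b)},\qquad y(W)=c_2+\frac1z\int\frac{w'(a)\,d\mu(a)}{W-w(a)}.\tag{10}$$
Each formula may be used in any coordinate in which the relevant image is bounded, since a change of coordinate changes only the constant.

The marginal conditions say that $(x\circ w)'=(y\circ v)'=1$. Choose the constants so that
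$$x(w(a))=a,\qquad y(v(b))=b .$$
In particular, $w$ and $v$ are univalent near $\overline{\mathbb D}$. Both $x$ and $y$ are holomorphic on the annulus
$$\Sigma=\hat{\mathbb C}\setminus\big(w(\overline{\mathbb D})\cup v(\overline{\mathbb D})\big).$$

Let $G_\mu(a)=\int(a-s)^{-1}d\mu(s)$. Just outside the unit circle,
$$y(w(a))=\frac{G_\mu(a)}z+\beta(a),\qquad x(v(b))=\frac{G_\nu(b)}z+\tilde\beta(b).\tag{11}$$
The functions $\beta,\tilde\beta$ are holomorphic near $\overline{\mathbb D}$, because $\frac{w'(s)}{w(a)-w(s)}-\frac1{a-s}$ and its analogue for $v$ are.

If $\nu=\delta_{b_0}$, then $x$ is a Möbius map with its pole at $v(b_0)$. Taking $x$ as the coordinate in (10) shows that
$$\nu=\delta_{b_0}\implies\beta\equiv b_0.\tag{12}$$

**Lemma 3.** Consider a first-order deformation of $(w,v,\mu,\nu)$ at fixed $z$ that preserves the masses and the marginal conditions. Then on $\Sigma$,
$$z(\dot y\,dx-\dot x\,dy)=\Big(\int\frac{d\dot\mu(s)}{W-w(s)}-\int\frac{d\dot\nu(s)}{W-v(s)}\Big)dW.\tag{13}$$
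Moreover,
$$z\dot\beta(a)=\int\Big(\frac{w'(a)}{w(a)-w(s)}-\frac1{a-s}\Big)d\dot\mu(s)-\int\frac{w'(a)\,d\dot\nu(s)}{w(a)-v(s)}.\tag{14}$$

*Proof.* Let $\omega$ be the left side of (13). Differentiating $x\circ w=\mathrm{id}$, $y\circ v=\mathrm{id}$ and (11) gives
$$w^*\omega=(G_{\dot\mu}+z\dot\beta)\,da,\qquad v^*\omega=-(G_{\dot\nu}+z\dot{\tilde\beta})\,db .$$
So the difference of the two sides of (13) extends to a holomorphic one-form on the sphere, and vanishes. Pulling back by $w$ gives (14). ∎

**Lemma 4.** If $dx$ and $dy$ have no common zero on $\Sigma$, then $K$ is nondegenerate.

*Proof.* Choose a coordinate with $\infty\in\Sigma$, and let $h$ solve (7). We claim that
$$h=\xi'(w)+\eta'(v)-2\,\frac{\xi(w)-\eta(v)}{w-v}$$
for some $\xi$ and $\eta$, holomorphic near $w(\overline{\mathbb D})$ and $v(\overline{\mathbb D})$ respectively.

The right side is the variation of $\log K$ under $\dot w=\xi(w)$, $\dot v=\eta(v)$. It therefore solves the differential equation in (7), and it suffices to match $h$ on the two axes. First take $\eta=0$ and solve a linear ODE for $\xi$ to match on $b=0$. Then solve a linear ODE for $\eta$, with $\eta(v(0))=0$, to match the remainder on $a=0$. The remainder vanishes at the origin, so $\eta'(v(0))=0$ and the first match is preserved. This proves the claim.

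By (7), this deformation preserves the marginals with $\dot\mu=\dot\nu=0$. So (13) gives $\dot x/x'=\dot y/y'$. By hypothesis, the vector field $-(\dot x/x')\partial_W$ is then holomorphic on $\Sigma$. It extends to the sphere by $\xi$ and $\eta$. It is thus an infinitesimal Möbius map, and $h=0$. ∎

## 4. Proof of Theorem 1

Call $R\in[0,1/4)$ *good* if there is a continuous family of nondegenerate solutions
$$C_R=\{|z|\le R\}\times\mathcal P^2\longrightarrow\mathcal A_r$$
for some $r>1$. The radius $0$ is good. By the implicit function theorem, such a family is unique, is holomorphic in the data, and extends to a slightly larger radius. By Lemma 2 and Cauchy's estimates, the convergence statement follows once every $R<1/4$ is shown to be good.

The key estimate comes from an extremal problem.

**Lemma 5.** If $R$ is good and $0<|z|\le R$, then for all $\mu,\nu\in\mathcal P$,
$$\operatorname{Re}\big(za\beta(a)\big)\ge-|z|,\qquad\operatorname{Re}\big(zb\tilde\beta(b)\big)\ge-|z|\qquad(|a|=|b|=1).\tag{15}$$

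*Proof.* By symmetry it suffices to treat $\beta$. Fix $z$ and $|a_0|=1$. Choose $(\mu,\nu)$ maximizing $-\operatorname{Re}(za_0\beta(a_0))$ on the compact set $\mathcal P^2$. By (12), it suffices to show that $\nu$ is a point mass.

Pass to the coordinate $a_0w'(a_0)/(W-w(a_0))$. In it,
$$w(a)=\frac{a_0}{a-a_0}+\psi(a),$$
with $\psi$ and $v$ holomorphic near $\overline{\mathbb D}$. Formula (14) becomes
$$-za_0\dot\beta(a_0)=\int\psi\,d\dot\mu-\int v\,d\dot\nu .$$
Test this with $\dot\mu=\delta_s-\mu$ and with $\dot\nu=\delta_s-\nu$. It follows that $\mu$ is supported where $\operatorname{Re}\psi$ attains its maximum $M_1$ over $\overline{\mathbb D}$. Likewise, $\nu$ is supported where $\operatorname{Re}v$ attains its minimum $M_2$.

Since $v$ is nonconstant, $\nu$ consists of finitely many atoms on the unit circle, say $n_\nu$. By (10), $x$ is rational of degree $n_\nu$. If $\psi$ is constant, then $w$ and $x$ are Möbius maps, so $n_\nu=1$ and we are done.

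Suppose $\psi$ is nonconstant. Then $\mu$ consists of $n_\mu<\infty$ atoms on the unit circle, and $y$ is rational of degree $n_\mu$. Let $W^*$ and $W^\dagger$ be the reflections of $W$ in the lines $\operatorname{Re}W=M_1-\frac12$ and $\operatorname{Re}W=M_2$. Consider the rational functions
$$X(W)=x(W)\overline{x(W^*)}-1,\qquad Y(W)=y(W)\overline{y(W^\dagger)}-1 .$$
Their degrees are at most $2n_\nu$ and $2n_\mu$.

On the unit circle, $\operatorname{Re}w=\operatorname{Re}\psi-\frac12$. So the spherical distance from $w(a)$ to $w(a)^*$ is $O(\delta(a))$, where
$$\delta(a)=|a-a_0|^2\big(M_1-\operatorname{Re}\psi(a)\big).$$
This nonnegative real-analytic function on the circle has at least $2n_\mu+2$ zeros, counted with multiplicity. Near each of them,
$$X(w(a))=a\,\overline{x(w(a)^*)-x(w(a))}=O(\delta(a)).$$
Hence $X$ has at least $2n_\mu+2$ zeros. In the same way $Y(v(b))=O(\operatorname{Re}v(b)-M_2)$ along the circle near each atom of $\nu$, so $Y$ has at least $2n_\nu$ zeros.

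If $n_\nu\le n_\mu$, this forces $X\equiv0$. Then $|x|=1$ on the first line, so the local inverse $w$ maps an arc of the circle into that line. Thus $\operatorname{Re}\psi$ is constant on an arc, and $\psi$ is constant. If $n_\nu>n_\mu$, then $Y\equiv0$, and the same argument makes $v$ constant. Both cases are contradictions. ∎

**Lemma 6.** Let $\mu,\nu\in\mathcal P$ and $0<|z|<1/4$, and put $L=\frac1{2|z|}-1>1$. For any solution satisfying (15):

1. $x$ takes each value in $\mathbb D_L$ exactly once, with multiplicity, outside $v(\overline{\mathbb D})$. The same holds for $y$ outside $w(\overline{\mathbb D})$. Hence $w$ and $v$ extend univalently to $\mathbb D_L$.
2. The images $w(\mathbb D_{\sqrt L})$ and $v(\mathbb D_{\sqrt L})$ are disjoint.

*Proof.* For $|b|>1$ we have $\operatorname{Re}bG_\nu(b)>1/2$. So (11) and (15) give
$$\operatorname{Re}\big(zb\,x(v(b))\big)\ge\tfrac12-|z|-o(1)=|z|L-o(1)\qquad(|b|\downarrow1).\tag{16}$$
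Fix $|a|<L$. For $s$ slightly larger than one, $x(v(b))-a$ therefore has winding number $-1$ along $|b|=s$. The argument principle on the complement of $v(\overline{\mathbb D}_s)$ gives exactly one zero. The statement for $y$ is symmetric.

By (16), its counterpart for $w$, and the minimum principle, $\operatorname{Re}(zxy)\ge|z|L$ on $\Sigma$. If $w(a)=v(b)$ with $a,b\in\mathbb D_L$, then this point lies in $\Sigma$, and so $|ab|\ge L$. ∎

### Every radius below 1/4 is good

Suppose the supremum $R>0$ of the good radii is less than $1/4$. Fix $1<r<s<(\frac1{2R}-1)^{1/2}$, and use the coordinate (8).

*Compactness.* For $R/2\le|z|<R$, Lemmas 5 and 6 show that $w$ and $1/v$ are holomorphic and univalent on $\mathbb D_s$. We have $w(0)=0$ and $w'(0)=1$, so Koebe's theorem and disjointness give $|1/v|\le4$. Both families are therefore normal.

In any limit, $1-w/v$ has no zeros, by Hurwitz's theorem. The marginal conditions persist, so the limit of $1/v$ is nonconstant and hence univalent. Thus the set of quadruples $(z,\mu,\nu,K)$ with $R/2\le|z|<R$ has compact closure $\mathcal S$ in $X_r\times\mathcal A_r$. Every point of $\mathcal S$ is a solution satisfying (15), with no zeros in $\overline{\mathbb D}_r^2$. Normality also makes the family continuous into $\mathcal A_r$, so $\mathcal S$ is connected.

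*Nondegeneracy.* For a point of $\mathcal S$, consider the holomorphic map
$$\Phi(W,W')=\Big(\frac{x(W)-x(W')}{W-W'},\frac{y(W)-y(W')}{W-W'}\Big),\qquad (W,W')\in\Sigma^2 .$$
By Lemma 6(1), both coordinates of any zero of $\Phi$ lie in the compact subset $\hat{\mathbb C}\setminus(w(\mathbb D_r)\cup v(\mathbb D_r))$ of $\Sigma$. So the existence of a zero is a closed condition on $\mathcal S$.

The zero set is a compact analytic subset of a domain in $\mathbb C^2$, hence finite. Isolated zeros of holomorphic maps $\mathbb C^2\to\mathbb C^2$ persist under perturbation, so the condition is also open. It fails at $\mu=\nu=\delta_0$, where $x$ is a Möbius map. Hence $\Phi$ never vanishes. Taking $W=W'$ and applying Lemma 4, every point of $\mathcal S$ is nondegenerate.

*Continuation.* The implicit function theorem now applies on balls of uniform radius about all points of $\mathcal S$. Use the balls centred at points with $|z|$ slightly less than $R$. By local uniqueness their solutions agree with our family where $|z|<R$. By holomorphy in $z$ they agree with each other. This gives a good radius larger than $R$, a contradiction.

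### Optimality

Let $\mu_\epsilon=(1-\epsilon)\delta_{-1}+\epsilon\delta_1$ and $f_d(\epsilon)=[z^d]F_g(z;\mu_\epsilon,\mu_\epsilon)$. Translating $A$ or $B$ changes only the linear term of $\log I_N$. By (3), for $d\ge2$ we may therefore compute $f_d$ using $\theta_k=\tilde\theta_k=2^k\epsilon$. So $f_d$ is a polynomial of degree at most $2d$. Since $\vec H_0((d),(d))=(d-1)!$, inequality (2) gives
$$[\epsilon^2]f_d=\frac{4^d}{d!}\vec H_g((d),(d))\ge\frac{4^d}d .$$

We use Leja's polynomial lemma [L]: if a family of polynomials is pointwise bounded on $[0,1]$, then for each $\omega>1$ there are a constant $M$ and a complex neighbourhood of $[0,1]$ on which every member satisfies $|f|\le M\omega^{\deg f}$.

Suppose the radius of convergence were at least $R>1/4$ for all $\epsilon\in[0,1]$. Apply the lemma to $R_1^df_d$, with $1/4<R_1<R$ and $\omega^2<4R_1$. Cauchy's estimate at $\epsilon=0$ then contradicts the lower bound above. ∎

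## 5. Proof of Theorem 2

Take $\mu=\nu=2\delta_0-\delta_1$. All moments of positive order equal $-1$, so $F_g(z;\mu,\mu)=\vec F_g(z)$.

Let $\kappa_*$ be the unique root in $(\frac12,1)$ of $p(\kappa)=1+3\kappa-6\kappa^2-2\kappa^3$. For $\frac12<\kappa\le\kappa_*$, define $\lambda$, $q>0$ and $z$ by
$$\lambda=\frac{1+2\kappa^2}3,\qquad q^2=1-\frac\lambda\kappa=\frac{(1-\kappa)(2\kappa-1)}{3\kappa},\qquad z=3q^2\,\frac{1-\kappa}{1+\kappa}.$$
Direct computation gives
$$\frac{d\log z}{d\kappa}=\frac{p(\kappa)}{\kappa(1-\kappa^2)(2\kappa-1)},$$
$$p(\kappa)>0\iff q<\frac{1-\kappa}{1+\kappa}\iff\lambda<(1-q)^2 .$$
At $\kappa_*$ we have $q=\frac{1-\kappa}{1+\kappa}$, and $p=0$ becomes $3q^3-9q+2=0$. There $z=3q^3=9q-2$, so $z=z_*$. Thus $z$ increases from $0$ to $z_*$, and $dz/d\kappa$ vanishes at $\kappa_*$.

For $\kappa<\kappa_*$, put
$$x(W)=\frac{W}{q(1-\kappa)}\Big(1-\frac\lambda{1-qW}\Big),\qquad y(W)=x(1/W).$$
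The divided difference of $x$ is a nonzero constant times $1-\lambda/((1-qW)(1-qW'))$. Since $\lambda<(1-q)^2$, the map $x$ is univalent near $\overline{\mathbb D}$. On $|W|=1$,
$$|x|\ge\frac{1-\kappa(1+q)}{q(1-\kappa)}>1,$$
because $q<1-\kappa$. So $w=x^{-1}$ maps a neighbourhood of $\overline{\mathbb D}$ into $\mathbb D$, with $w(0)=0$ and $w(1)=q$.

The identities $1-\lambda=2(\lambda-\kappa^2)=\frac23(1-\kappa^2)$ give
$$y(W)=\frac1{q(1-\kappa)}\Big(\frac1W-\frac\lambda{W-q}\Big)=\frac1z\Big(\frac{2w'(0)}W-\frac{w'(1)}{W-q}\Big).$$
This is (10). Put $v=1/w$, so that $y(v(b))=b$. Then the symmetric kernel
$$K(a,b)=\frac{w'(a)w'(b)}{z\,(1-w(a)w(b))^2}$$
solves (6). We have $dx\ne0$ on $|W|\le1$ and $dy\neq0$ on $|W|\ge1$, so $K$ is nondegenerate by Lemma 4. As $\kappa\downarrow\frac12$, we have $x(qW)\to W$ locally uniformly and $z/q^2\to1$, so $K\to1$.

By Lemma 2, each $\vec F_g$ continues analytically along $[0,z_*)$. Its coefficients are nonnegative, so Pringsheim's theorem shows that its radius is at least $z_*$.

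Conversely, $zK(0,0)=\partial_{\theta_1}\partial_{\tilde\theta_1}F_0$ has $d$-th coefficient between $0$ and $d^2[z^d]\vec F_0$. Our formulas give
$$K(0,0)=\frac3{4(1-\kappa^2)},$$
whose $z$-derivative is unbounded as $z\uparrow z_*$. So $\vec F_0$ has radius at most $z_*$. By (2), so does every $\vec F_g$. ∎

## 6. Proof of Theorem 3

We use the theorem of Matytsin, Guionnet and Zeitouni [M, GZ, G], in the form stated in [MM, §1.1]. For real spectra in a fixed compact interval, the limit $I(\mu,\nu)=\lim N^{-2}\log I_N(1;A_N,B_N)$ exists and is weakly continuous. Put $\mathcal E(\mu)=\iint\log|a-a'|\,d\mu\,d\mu$. If $\mathcal E(\mu)$ and $\mathcal E(\nu)$ are finite, then
$$I(\mu,\nu)=-\frac34+\frac12\int a^2\,d(\mu+\nu)-\frac{\mathcal E(\mu)+\mathcal E(\nu)}2-\inf S(\rho,u),\tag{17}$$
$$S(\rho,u)=\int_0^1\!\!\int_{\mathbb R}\Big(\frac12\rho u^2+\frac{\pi^2}6\rho^3\Big)d\xi\,d\tau .$$
The infimum is over flows of probability densities from $\mu$ to $\nu$ that satisfy $\rho_\tau+(\rho u)_\xi=0$ weakly.

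By reflection, assume $0<z<1/4$. Both sides of Theorem 3 are weakly continuous in $\mu,\nu$. So we may assume that each measure has density $\sqrt{1-a^2}$ times a polynomial positive on $[-1,1]$.

**Step 1: the derivative of the series.** We have
$$\partial_zF_0=\int a\beta(a)\,d\mu(a).$$
Indeed, both sides vanish at $\nu=\delta_0$, by (12). By the definition of $K_0$ for the left side, and by (9) and (14) for the right side, both have derivative
$$\iint a\Big(\int_0^bK_0(a,s)\,ds\Big)d\mu(a)\,d\dot\nu(b)$$
in a direction $\dot\nu$ of mass zero.

Rescale $a,b,x,y,\beta,\tilde\beta$ by $\sqrt z$. The formulas of §3 then hold with $z=1$, and both measures have support $E=[-\sqrt z,\sqrt z]$. Let $\mu_s$ be the dilation of $\mu$ by $s$. Since both sides of Theorem 3 vanish at $z=0$, it remains to prove
$$\frac d{ds}I(\mu_s,\nu)\Big|_{s=1}=\int a\beta(a)\,d\mu(a).\tag{18}$$

**Step 2: a flow from the curve.** On $E^2$ the kernel $K$ is real and zero-free with average one, so it is positive. Choose a real coordinate in which $w(E)$ and $v(E)$ are bounded intervals and $w'>0>v'$. In the upper half-plane $\mathbb H$,
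$$\operatorname{Im}x=\operatorname{Im}W\int\frac{|v'|\,d\nu}{|W-v|^2}>0,\qquad-\operatorname{Im}y=\operatorname{Im}W\int\frac{w'\,d\mu}{|W-w|^2}>0.\tag{19}$$
Define $\tau\in(0,1)$ and real $\xi,u,\rho$ by
$$\xi=(1-\tau)x+\tau y,\qquad f=y-x=u-i\pi\rho .$$
Then
$$d\xi-f\,d\tau=\big((1-\tau)x'+\tau y'\big)\,dW.\tag{20}$$

The coefficient on the right is a positive multiple of $x'/\operatorname{Im}x-y'/\operatorname{Im}y$. After multiplication by $\operatorname{Im}W$, these two quotients are averages of $(\overline W-t)/(W-t)$ over $t\in v(E)$ and $t\in w(E)$ respectively. They lie in the convex hulls of two disjoint closed arcs of the unit circle, so they differ. Hence $W\mapsto(\tau,\xi)$ is a local diffeomorphism.

This map and $f$ extend continuously to $\partial\mathbb H\cup\{\infty\}$. By Fatou's lemma, the second integral in (19) tends to infinity as $W$ approaches $w(E)$, including its endpoints. So $w(a)\mapsto(0,a)$, and similarly $v(b)\mapsto(1,b)$.

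On the two remaining boundary arcs, $\tau/(1-\tau)=-x'/y'$. Here $\tau$ has nonzero derivative: in a coordinate where the arc is bounded, one integral in (19) increases and the other decreases. These arcs map to graphs $\xi=e_\pm(\tau)$ joining corresponding endpoints of $\{0\}\times E$ and $\{1\}\times E$. By (20), $e_\pm'=f$. Since $f'=y'-x'<0$ on the arcs, the right edge $e_+$ is concave and the left edge $e_-$ is convex.

So the boundary maps homeomorphically onto the boundary of the convex region $\Omega=\{0<\tau<1,\ e_-<\xi<e_+\}$. By degree theory, $\mathbb H\to\Omega$ is a diffeomorphism that extends to a homeomorphism of the closures.

Since $df$ is a multiple of $dW$, equation (20) gives $f_\tau+ff_\xi=0$. Its imaginary part is the continuity equation. Extend $\rho$ by zero outside $\Omega$. By (11), $(\rho,u)$ is a flow from $\mu$ to $\nu$, and
$$u(0,a)=\operatorname{Re}G_\mu(a+i0)+\beta(a)-a .$$

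**Step 3: duality.** The real part of the Burgers equation gives a function $\phi\in C^1(\overline\Omega)$ with
$$\phi_\xi=u,\qquad\phi_\tau+\tfrac12\phi_\xi^2=\tfrac{\pi^2}2\rho^2 .$$
Extend $\phi$ affinely in $\xi$ beyond each edge, with slope $e'_\pm(\tau)$. There,
$$\phi_\tau+\tfrac12\phi_\xi^2=e_\pm''(\tau)\,(\xi-e_\pm(\tau))\le0 .$$
The extension is continuous on $[0,1]\times\mathbb R$, is $C^1$ in the interior, and has $\phi_\xi$ bounded.

Let $(\tilde\rho,\tilde u)$ be a flow of finite action from $\mu_s$ to $\nu$. Test its continuity equation against $\phi$ on $[\delta,1-\delta]$ and let $\delta\to0$. The inequalities $\tilde u\phi_\xi\le\frac12\tilde u^2+\frac12\phi_\xi^2$ and $\rho^2\tilde\rho\le\frac23\rho^3+\frac13\tilde\rho^3$ give
$$\int\phi(1,\cdot)\,d\nu-\int\phi(0,\cdot)\,d\mu_s\le S(\tilde\rho,\tilde u)+\frac{\pi^2}3\iint\rho^3 .$$
Equality holds for $s=1$ and the flow $(\rho,u)$. By (17),
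$$I(\mu_s,\nu)\le\text{const}+\frac{s^2}2\int a^2d\mu-\frac12\log s+\int\phi(0,sa)\,d\mu(a),$$
with equality at $s=1$.

The left side is convex in $s$ and the right side is differentiable. So the left side is differentiable at $s=1$, with the same derivative. Since $\int a\operatorname{Re}G_\mu(a+i0)\,d\mu=\frac12$, that derivative is $\int a\beta\,d\mu$. This proves (18). ∎

## 7. Proof of Theorem 4

We may assume $N\ge2$. Replacing $A,B$ by diagonal matrices with the same eigenvalues, we may also assume $\|A\|,\|B\|\le1$.

### A zero produces an entire function

Give $U(N)$ the metric $-\operatorname{Tr}XY$, and work with functions invariant under scalars. In this section $\Delta$ and $\nabla$ denote the Laplacian and the gradient, and the dot product is complex bilinear. Put
$$V(g)=zN\operatorname{Tr}(AgBg^{-1}),\qquad\mathcal L=\Delta+\nabla V\cdot\nabla .$$
This elliptic operator is symmetric for the bilinear form $\int f_1f_2e^V$. Its range is therefore the annihilator of its kernel for that form.

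Suppose $I_N=\int e^V=0$. Then either the kernel contains a nonconstant function, or $1$ lies in the range. In both cases there is a smooth nonconstant $f$ with
$$\mathcal Lf=c\in\{0,1\}.\tag{21}$$

We claim that $f$ extends holomorphically to $PGL_N(\mathbb C)$. Let $\mathcal R_n$ be the space of polynomials of degree at most $n$ in the entries of $\operatorname{Ad}g$. Let $\Pi_n$ be the $L^2$ projection onto $\mathcal R_n^\perp$. The least eigenvalue $\lambda_n$ of $-\Delta$ on $\mathcal R_n^\perp$ tends to infinity.

The operator $\nabla V\cdot\nabla$ maps $\mathcal R_{n-1}$ into $\mathcal R_n$. So $\Delta\Pi_nf=-\Pi_n(\nabla V\cdot\nabla\Pi_{n-1}f)$, and
$$\|\nabla\Pi_nf\|_2\le C\lambda_n^{-1/2}\|\nabla\Pi_{n-1}f\|_2 .$$
Thus $\|\Pi_nf\|_2$ decays faster than any exponential. For $p\in\mathcal R_n$, the Peter–Weyl theorem gives $|p(g)|\le(\dim\mathcal R_n)^{1/2}\|\operatorname{Ad}g\|^n\|p\|_2$. The expansion of $f$ therefore converges locally uniformly on $PGL_N(\mathbb C)$, where (21) continues to hold.

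### A maximum principle

Fix $h>0$, and maximize $\operatorname{Re}f$ on the compact set $\{\|g\|\,\|g^{-1}\|\le e^h\}\subset PGL_N(\mathbb C)$. Since $f$ is nonconstant, the maximum is attained only on the boundary. Absorbing unitary factors into $A$, $B$ and $f$, assume it is attained at
$$P=\operatorname{diag}(e^{h_i}),\qquad h_1\ge\dots\ge h_N,\qquad h_1-h_N=h .$$
Write $h_{ij}=h_i-h_j$. Put $\varphi(Y)=f(P^{1/2}e^YP^{1/2})$, and define $\Xi$ by $d\varphi_0(Y)=\operatorname{Tr}\Xi Y$.

*First-order conditions.* Let $H_+$ and $H_-$ be the compressions of $(Y+Y^*)/2$ to the top and bottom eigenspaces of $P$. The one-sided derivative of $\log(\|g\|\|g^{-1}\|)$ in the direction $Y$ is $\lambda_{\max}(H_+)-\lambda_{\min}(H_-)$. Whenever this is negative, $\operatorname{Re}\operatorname{Tr}\Xi Y\le0$.

Hence $\Xi=\Xi_+-\Xi_-$, where $\Xi_\pm$ are positive semidefinite, are supported on those two eigenspaces, and have a common trace $t$. Conjugating by a unitary that commutes with $P$, assume $\Xi=\operatorname{diag}(\xi_i)$. Hopf's lemma for $s\mapsto\operatorname{Re}f(P^s)$ on the strip $|\operatorname{Re}s|\le1$ gives $th>0$. So $t>0$.

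*Second-order conditions.* Let $X=(\omega E_{ij}-\bar\omega E_{ji})/\sqrt2$, with $i<j$ and $\omega\in\{1,\sqrt{-1}\}$. The curve $e^{sX}Pe^{sX}$ stays in the compact set. By the Baker–Campbell–Hausdorff formula it corresponds to
$$Y(s)=2s\cosh(h_{ij}/2)\,X+\tfrac{s^2}2\sinh(h_{ij})(E_{ii}-E_{jj})+O(s^3).$$
Maximality gives
$$\operatorname{Re}\partial_X^2\varphi(0)\le-\tfrac12\tanh(h_{ij}/2)(\xi_i-\xi_j).$$
For diagonal anti-Hermitian $X$ it gives $\operatorname{Re}\partial_X^2\varphi(0)\le0$.

The holomorphic extensions of $\Delta$ and of the metric are bi-invariant. Summing over an orthonormal basis therefore gives
$$\operatorname{Re}\Delta f(P)\le-t\sum_j\Big(\tanh\frac{h_{1j}}2+\tanh\frac{h_{jN}}2\Big)\le-tN\tanh\frac h2 .$$
The drift term at $P$ is
$$\nabla V\cdot\nabla f=-zN\sum_i\xi_iT_i,\qquad T_i=\sum_j\big(B_{ij}A_{ji}e^{h_{ij}}-A_{ij}B_{ji}e^{-h_{ij}}\big).$$
Since $c\ge0$ and $\sum|\xi_i|=2t$, equation (21) forces
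$$\tanh\frac h2\le2\max_{i:\,\xi_i\ne0}|\operatorname{Re}zT_i|.\tag{22}$$

By Cauchy–Schwarz, $\sum_j|B_{ij}A_{ji}|\le1$ and $\sum_j|A_{ij}B_{ji}|\le1$. If $\xi_i\ne0$, the numbers $h_{ij}$ all have one sign, so $|T_i|\le e^h+1$. Taking $e^h=3$ in (22) gives $|z|\ge1/16$.

If $A$ and $B$ are Hermitian, then $A_{ij}B_{ji}=\overline{B_{ij}A_{ji}}$. Hence
$$|\operatorname{Re}zT_i|\le2\big((\operatorname{Re}z)^2\sinh^2h+(\operatorname{Im}z)^2\cosh^2h\big)^{1/2}.$$
As $h$ is arbitrary, $z\notin\mathcal U$. This proves that $I_N$ has no zeros on $\mathcal U$ in either case.

### The expansion

The domain $\mathcal U$ is star-shaped and contained in $\mathbb D_{1/8}$. On it, $\operatorname{Re}\log I_N\le|z|N^2$, and $\log I_N(0)=0$. Put
$$E_k=\log I_N-\sum_{g\le k}N^{2-2g}F_g .$$
The Borel–Carathéodory inequality and Theorem 1 show that $\log I_N$ and $E_k$ are $O(N^2)$, locally uniformly on $\mathcal U$.

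Let $M_{g,d}=[z^d]\vec F_g$. We claim that
$$\sum_gd^{-2g}M_{g,d}\le C^d\tag{23}$$
for an absolute constant $C\ge17$. Write the degree-$d$ Taylor polynomial of $(1-u/8)^{-d}$ as $\prod_{i\le d}(1-a_iu)$. For $|u|\le1$, the omitted tail is at most
$$\sum_{j>d}2^{d+j}8^{-j}<(8/9)^d\le|1-u/8|^{-d}.$$
So all $|a_i|<1$. By construction, $d^{-1}\sum_i a_i^j=-8^{-j}$ for $1\le j\le d$. With $N=d$ and $A=B=\operatorname{diag}(a_i)$, formula (3) reads
$$[z^d]\log I_d=64^{-d}d^2\sum_gd^{-2g}M_{g,d}.$$
Cauchy's estimate on $|z|=1/17$, in case (a), now gives (23).

Since $|[z^d]F_g|\le M_{g,d}$, formulas (3) and (23) give, for $d\le N$,
$$|[z^d]E_k|\le C^dN^2(d/N)^{2k+2}.$$
For $d>N$ the same bound holds up to a factor depending on $k$, by Cauchy's estimate. Hence $E_k=O(N^{-2k})$ on a disc whose radius does not depend on $k$.

For each compact subset of $\mathcal U$, the two-constants theorem now gives a $\vartheta>0$, independent of $k'$, such that $E_{k'}=O(N^{2-\vartheta(2k'+2)})$ on that subset. Choose $k'\ge k$ large enough that this is $O(N^{-2k})$. Finally, $E_k-E_{k'}=O(N^{-2k})$ by Theorem 1. ∎

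## References

- [CGM] B. Collins, A. Guionnet, E. Maurel-Segala, *Asymptotics of unitary and orthogonal matrix integrals*, Adv. Math. 222 (2009).
- [G] A. Guionnet, *First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models*, Comm. Math. Phys. 244 (2004).
- [GGN1] I. P. Goulden, M. Guay-Paquet, J. Novak, *Monotone Hurwitz numbers and the HCIZ integral*, Ann. Math. Blaise Pascal 21 (2014).
- [GGN2] I. P. Goulden, M. Guay-Paquet, J. Novak, *On the convergence of monotone Hurwitz generating functions*, Ann. Comb. 21 (2017), arXiv:1602.00641.
- [GN] A. Guionnet, J. Novak, *Asymptotics of unitary multimatrix models: the Schwinger–Dyson lattice and topological recursion*, J. Funct. Anal. 268 (2015).
- [GZ] A. Guionnet, O. Zeitouni, *Large deviations asymptotics for spherical integrals*, J. Funct. Anal. 188 (2002); addendum, 216 (2004).
- [K] I. Krichever, *The τ-function of the universal Whitham hierarchy, matrix models and topological field theories*, Comm. Pure Appl. Math. 47 (1994).
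- [L] F. Leja, *Sur les suites de polynômes bornées presque partout sur la frontière d'un domaine*, Math. Ann. 108 (1933).
- [M] A. Matytsin, *On the large-N limit of the Itzykson–Zuber integral*, Nucl. Phys. B 411 (1994).
- [MM] A. Maillard, J.-C. Mourrat, *Efficient computation of the asymptotics of extensive-rank HCIZ integrals*, arXiv:2609.07771.
- [N] J. Novak, *Topological expansion of oscillatory BGW and HCIZ integrals at strong coupling*, arXiv:2203.10746; see also arXiv:2006.04304.
- [S] M. Sakai, *Sharp estimates of the distance from a fixed point to the frontier of a Hele-Shaw flow*, Potential Anal. 8 (1998).
- [WZ] P. Wiegmann, A. Zabrodin, *Conformal maps and integrable hierarchies*, Comm. Math. Phys. 213 (2000).
- [ZJ] P. Zinn-Justin, *HCIZ integral and 2D Toda lattice hierarchy*, Nucl. Phys. B 634 (2002), arXiv:math-ph/0202045.
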